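# Rate-Distortion Theory for Secrecy Systems with Chosen Disclosure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cipher with a short key can be judged by the distortion it forces on an adversary who sees part of the plaintext. Existing theory fixes in advance what is disclosed. Here the adversary decides. After reading the ciphertext, he probes plaintext symbols through a possibly noisy channel, chooses each position in light of what he has seen, pays for each probe, and stops when he likes. We characterize the optimal tradeoff among communication rate, key rate and payoff, at all prices simultaneously, for every finite memoryless source and payoff function. The characterization is single-letter, with a filtration in place of the auxiliary variable and an optimal stopping problem in place of the adversary's estimate. The known lossless results with causal disclosure and with no disclosure are its two extremes. For known-plaintext attacks under Hamming distortion we obtain a closed form for every source. It shows that linear ciphers can need an unbounded factor more key than optimal ones.

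## I. Introduction

Shannon [1] showed that perfect secrecy needs as much key as the source has entropy. With less key, an intercepted message leaves a list of possible plaintexts, and known plaintext shortens the list. A theory of partial secrecy should say how much protection survives this attack.

Yamamoto [2] proposed measuring protection by the adversary's distortion. Schieler and Cuff [3] showed that this measure is fragile: a vanishing key rate forces maximal distortion, but a few known symbols destroy the guarantee. They repaired it by disclosing the past of the system to the adversary, and found the optimal tradeoff under that assumption and under noncausal variants. In all of these models the disclosure is known to the designer and is outside the adversary's control.

This paper lets the adversary choose which symbols are disclosed, in what order, and how many. The designer neither sees these choices nor knows what a probe costs. Theorem 1 determines exactly which payoffs can be guaranteed, as a function of the price of a probe. It covers lossless communication, and lossy communication in which the probes observe the output of a deterministic decoder. For lossy systems with probes of the source, or with stochastic decoders, we prove only an inner bound.

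Several earlier works are close. In the wiretap channel II [4] the adversary chooses positions of the transmitted word rather than of the plaintext. Calmon *et al.* [5] use MDS codes to hide every small set of plaintext symbols. In the henchman problem [6] a helper sends an arbitrary description of limited rate. Layered codes have been used against passive receivers of several strengths [7], [8], and our key constraint resembles the area theorem for erasure channels [9]. The single-letter problem that we reach is a form of dynamic information design [10]. There a sender controls the flow of information directly, whereas here one fixed ciphertext has to do so.

Our direct proof uses the likelihood encoder and soft covering as in [3], [11], and a counting property of random codebooks in the style of [6], [12]. The attack in the converse is inspired by index policies for bandits [13]. The new steps are a tree of separately keyed layers, its analysis under adaptive probing, and a reduction of every cipher to such a tree.

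### A. Half a bit of key per probe

Suppose the source is $n$ fair bits, the adversary may read $\gamma n$ of them, and the key has $\gamma n/2$ bits. Under causal disclosure it is optimal to pad some of the bits and send the others in the clear. An adversary who chooses positions simply reads the padded bits. Any other linear cipher fails too, because $\gamma n/2$ well-chosen bits determine the plaintext.

It is better to spread the uncertainty thinly. Let the ciphertext reveal a copy of the source with 11% of its bits flipped. A probe then yields only $h(0.11)\approx1/2$ bit about the key, where $h$ is the binary entropy. We will see that the key can be made to last through all $\gamma n$ probes, leaving the adversary wrong on 11% of the unread bits.

This cipher collapses if the adversary probes a little more. When his effort is unknown, the noise should be removed in stages as the probes accumulate. The main result says that doing so is optimal.

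### B. Organization

Section II gives the model, and Section III proves a bound for a special case. Section IV states the main result and evaluates it. Sections V and VI prove achievability and the converse. Section VII treats hard limits on the number of probes and more general disclosure.

## II. Preliminaries

All alphabets are finite and logarithms are to base 2. Node A observes $X^n$, i.i.d. according to $P_X$. Nodes A and B share a uniform key $K$ that is independent of $X^n$.

**Definition 1.** An $(n,R,R_0)$ code has at most $2^{nR}$ messages and at most $2^{nR_0}$ keys. It consists of an encoder $P_{M|X^nK}$ and a decoder $Y^n=g(M,K)$.

We call $Y^n$ the plaintext. The disclosure $W^n$ is the output of a memoryless channel $P_{W|Y}$ with input $Y^n$. Two payoff functions $\pi_0,\pi_1:\mathcal X\times\mathcal Y\times\mathcal Z\to\mathbb R$ are given.

**Definition 2.** In an *attack*, Node C knows the code and $M$ and makes $n$ moves. In each move he selects a new position $i$ and an action $Z_i\in\mathcal Z$. The move is either a *probe*, after which he sees $W_i$, or a *blind move*, after which he sees nothing. Every choice may depend on private randomness and on all he has seen. With $S$ the set of probed positions, the value of the code at price $c\ge0$ is

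$$V_n(c)=\min_{\text{attacks}}\frac1n\,\mathbb E\Big[c|S|+\sum_{i\in S}\pi_1(X_i,Y_i,Z_i)+\sum_{i\notin S}\pi_0(X_i,Y_i,Z_i)\Big].$$

**Definition 3.** Let $\Pi:[0,\infty)\to[-\infty,\infty)$. The triple $(R,R_0,\Pi)$ is *achievable* if for every $\varepsilon>0$ there is a sequence of $(n,R+\varepsilon,R_0+\varepsilon)$ codes with
$$\liminf_{n\to\infty}V_n(c)\ge\Pi(c)-\varepsilon\qquad\text{for all }c\ge0.$$

For *lossless* communication we also require $\mathbb P[g(M,K)\ne X^n]\to0$, and we put $Y^n=X^n$ in the payoffs and the disclosure. Using the decoder's output there instead would change $V_n(c)$ by $o(1)$.

We make three remarks.

1. The minimum is attained by a deterministic attack whose blind moves come last.
2. As in causal disclosure, the adversary acts before he sees $W_i$. To let him act just after seeing it, take the actions to be maps from $\mathcal W$ to $\mathcal Z$ and average $\pi_1$ over $W$.
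3. One code must serve all prices. A single known price is covered by setting $\Pi=-\infty$ at the others.

## III. A Bound for Known Plaintext

The *known-plaintext setting* is the lossless setting with $W=X$, $\pi_1=0$ and $\pi_0=\mathbf 1\{x\ne z\}$. Let $D_n(\gamma)$ be the least expected number of errors, divided by $n$, over attacks with $\mathbb E|S|\le\gamma n$. Attacks can be mixed, so $D_n$ is convex. Since $D_n(1)=0$, the ratio $D_n(\gamma)/(1-\gamma)$ is nonincreasing. Also $V_n(c)=\min_\gamma[c\gamma+D_n(\gamma)]$.

For $0\le\delta\le1-1/|\mathcal X|$, let $\Delta_\delta$ be the polytope of distributions on $\mathcal X$ with no mass above $1-\delta$. Its vertices are the permutations of
$$(1-\delta,\dots,1-\delta,\ 1-k(1-\delta),\ 0,\dots,0),$$
where $1-\delta$ appears $k=\lfloor1/(1-\delta)\rfloor$ times. Let $\varphi(\delta)$ be the entropy of a vertex. By concavity, it is the least entropy in $\Delta_\delta$ (see [14]). The function $\varphi$ is continuous and strictly increasing, and equals $h$ on $[0,1/2]$.

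**Lemma 1.** For every $n$ and every joint distribution of $(X^n,M)$,
$$H(X^n|M)\ \ge\ n\int_0^1\varphi\Big(\frac{D_n(\gamma)}{1-\gamma}\Big)\,d\gamma .$$

*Proof.* Use uncertainty sampling [15]: repeatedly probe the position whose best guess is most likely to be wrong, until all are probed. Let $e_\ell$ be that error probability just before the $\ell$th probe. Let $N_s$ be the number of probes before the first one with $e_\ell\le s$, with $N_s=n$ if there is none. The chain rule gives
$$H(X^n|M)\ge\mathbb E\sum_\ell\varphi(e_\ell)=\int\mathbb E\,\#\{\ell:e_\ell>s\}\,d\varphi(s)\ge\int\mathbb E N_s\,d\varphi(s).$$

An attack may stop after $N_s$ probes, and each remaining guess then errs with probability at most $s$. So $\gamma_s=\mathbb EN_s/n$ satisfies $D_n(\gamma_s)\le s(1-\gamma_s)$. By monotonicity, the set of $\gamma$ with $D_n(\gamma)/(1-\gamma)>s$ has length at most $\gamma_s$. Integrating this against $d\varphi(s)$ proves the lemma. ∎

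### Discussion

Here a single quantity, the error probability, measures both what a position is worth and what probing it teaches. For general payoffs and noisy probes these differ. A position may also be worth probing only because of what the probe will reveal elsewhere. The general result needs a different attack.

## IV. Main Result

A *design* of depth $L$ is a joint distribution of finite-valued variables $(X,Y,U_0,\dots,U_{L-1})$ with $X\sim P_X$. The variable $W$ is generated from $Y$ through $P_{W|Y}$. Write $U^j=(U_0,\dots,U_j)$, and define

$$r=I(X;Y,U^{L-1}),\qquad r_0=\frac1L\sum_{j=0}^{L-1}I(W;Y|U^j),\tag{1}$$

$$d_\kappa(U^j)=\min_z\mathbb E[\pi_\kappa(X,Y,z)\,|\,U^j],\qquad\kappa\in\{0,1\},$$

$$V(c)=\min_\tau\ \mathbb E\Big[\frac1L\sum_{j<\tau}\big(c+d_1(U^j)\big)+\Big(1-\frac\tau L\Big)d_0(U^\tau)\Big].\tag{2}$$

The minimum is over stopping times $\tau\in\{0,\dots,L\}$, meaning that $\{\tau\le j\}$ is determined by $U^j$ for each $j<L$. The last term is zero when $\tau=L$.

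**Theorem 1.** Fix $P_X$, $P_{W|Y}$, $\pi_0$ and $\pi_1$. The triple $(R,R_0,\Pi)$ is achievable if and only if for every $\varepsilon>0$ there is a design with
$$r\le R+\varepsilon,\qquad r_0\le R_0+\varepsilon,\qquad V(c)\ge\Pi(c)-\varepsilon\quad\text{for all }c\ge0 .$$
For lossless communication the same holds with $Y=X$. The depth and the auxiliary alphabets can be bounded in terms of $\varepsilon$ and $P_{W|Y}$ alone.

The variable $U^j$ is what the adversary knows about a symbol after probing a fraction $j/L$ of the symbols that look like it. The key rate is the area under the curve $I(W;Y|U^j)$.

### A. The two extreme prices

**Corollary 1.** Let $\pi_0=\pi_1=\pi$, and consider only the price $c=0$. The achievable region is the closure of the triples satisfying, for some $P_{YU|X}$,
$$R\ge I(X;Y,U),\qquad R_0\ge I(W;Y|U),\qquad \Pi(0)\le\min_{z(\cdot)}\mathbb E\,\pi(X,Y,z(U)).$$

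*Proof.* Designs of depth one give these triples. Conversely, take $\tau=L$ in (2) and $U=(J,U^J)$, with $J$ independent and uniform on $\{0,\dots,L-1\}$. ∎

For $Y=X$ this is the causal disclosure region of [3, Corollary 1]. Thus, when probes are free, the choice of order is worth nothing to the adversary.

At the other extreme, take $U_0$ constant and $U_j=Y$ for $j\ge1$. Then $r=I(X;Y)$ and $r_0=I(W;Y)/L$. For all large $c$ we have $V(c)=\min_z\mathbb E\,\pi_0(X,Y,z)$. Letting $L$ grow recovers the fact that a vanishing key rate suffices when there is no disclosure [3, Corollaries 2 and 4].

### B. Known plaintext

Put $\delta_{\max}=1-\max_xP_X(x)$. Call a distortion curve $D(\cdot)$ achievable at rates $(R,R_0)$ if Definition 3 holds with the requirement $\liminf D_n(\gamma)\ge D(\gamma)-\varepsilon$ for all $\gamma$.

**Theorem 2.** In the known-plaintext setting, let $D:[0,1]\to[0,\infty)$ be continuous and convex with $D(1)=0$. Then $D$ is achievable if and only if $R\ge H(X)$, $D(0)\le\delta_{\max}$, and
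$$R_0\ \ge\ \int_0^1\varphi\Big(\frac{D(\gamma)}{1-\gamma}\Big)\,d\gamma .\tag{3}$$

*Proof.* *Converse.* The first condition is the source coding converse. The second holds because the adversary can always guess the most likely symbol. Fano's inequality gives $H(X^n|M)\le n(R_0+\varepsilon)+o(n)$. Apply Lemma 1 and Fatou's lemma, and let $\varepsilon\downarrow0$.

*Achievability.* The numbers $\delta_j=D(j/L)/(1-j/L)$ are nonincreasing, so
$$P_X\in\Delta_{\delta_0}\subseteq\Delta_{\delta_1}\subseteq\cdots\subseteq\Delta_{\delta_{L-1}}.$$
Let $U_0$ be a random vertex of $\Delta_{\delta_0}$ with mean $P_X$. Given $U^j$, let $U_{j+1}$ be a random vertex of $\Delta_{\delta_{j+1}}$ with mean $U_j$. Finally draw $X$ from the distribution $U_{L-1}$.

The law of $X$ given $U^j$ is then $U_j$. Hence $d_0(U^j)=\delta_j$ and $H(X|U^j)=\varphi(\delta_j)$. So $r_0$ is a Riemann sum for the integral in (3), and
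$$V(c)=\min_j\,[cj/L+D(j/L)]\ \ge\ \Pi(c):=\min_\gamma\,[c\gamma+D(\gamma)].$$
Apply Theorem 1. We have $D_n(\gamma)\ge V_n(c)-c\gamma$ for every $c$, and convex duality gives $\sup_{c\ge0}[\Pi(c)-c\gamma]=D(\gamma)$. ∎

Under causal disclosure the key rate is the convex envelope of $\varphi$ [3, Theorem 2], attained by protecting different positions to different degrees. An adversary who chooses positions exploits such unevenness, and $\varphi$ itself appears in (3).

**Corollary 2.** In the known-plaintext setting with a single price $c>0$, the least key rate for a payoff $\Pi$ with $0\le\Pi\le\min\{c,\delta_{\max}\}$ is
$$\int_0^{\Pi/c}\varphi\Big(\frac{\Pi-c\gamma}{1-\gamma}\Big)\,d\gamma .$$

*Proof.* Use Theorem 2 and the design in its proof, with $D(\gamma)=\max\{\Pi-c\gamma,0\}$. ∎

As $\Pi\downarrow0$, this rate is asymptotic to $\Pi^2\log(1/\Pi)/(2c)$. Compare a linear cipher for fair bits, meaning one for which $X^n$ given $M$ is uniform on an affine space of dimension at most $nR_0$. Probing an information set gives $V_n(c)\le cR_0$, so such a cipher needs key rate at least $\Pi/c$. The ratio of the two key rates is unbounded.

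## V. Achievability Proof

Fix a design and $\eta>0$. We construct codes with rates $r+O(\eta)$ and $r_0+O(\eta)$ such that $\liminf V_n(c)\ge V(c)$ for every $c$.

### A. Codebook, encoder and decoder

Put $U_L=Y$ and $B=U^L$. A *node* of depth $j\le L-1$ is a value $u$ of $U^j$ with positive probability. A *leaf* is a value $b$ of $B$ with positive probability. Let $\mathcal T$ be the set of nodes, and write $v\succeq u$ if $v$ equals or extends $u$. For a node $u$ of depth $j$, define
$$t_u=\frac{j+1}L,\qquad \iota_u=I(W;U_{j+1}|U^j=u),\qquad\rho_u=t_uP(u)\,\iota_u+\eta .$$

The key has one independent component $K_u$ for each node, uniform on a set $\mathcal K_u$ of size $\lceil2^{n\rho_u}\rceil$. By the chain rule,
$$\sum_u\rho_u-|\mathcal T|\eta=\sum_{j=0}^{L-1}\frac{j+1}{L}I(W;U_{j+1}|U^j)=\frac1L\sum_{l=0}^{L-1}I(W;B|U^l)=r_0 .$$

*Random codebook.* There are $\lceil2^{n(r+\eta)}\rceil$ messages. For each message $m$, draw a word of length $n$ i.i.d. from $P_{U_0}$. For each $m$, each node $u$, and each value of the key components of $u$ and its ancestors, draw a word $A_u$ of length $n$ i.i.d. from $P_{U_{j+1}|U^j=u}$. All words are independent.

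Given $(m,k)$, position $i$ walks down the tree. It starts at the $i$th letter of the first word. At node $u$ it appends the $i$th letter of the word $A_u$ selected by $(m,k)$. The walk ends at a leaf $B_i(m,k)$. For each fixed $k$, the words $B^n(m,k)$ are i.i.d. $P_B$ and independent over $m$.

*Encoder and decoder.* The encoder selects $m$ with probability proportional to $\prod_iP_{X|B}(x_i|B_i(m,k))$, and arbitrarily if all these products vanish. The decoder outputs the last coordinate of each $B_i(m,k)$.

### B. The approximating distribution

Let $\mathbb P$ be the law induced by the code. Under a second law $\mathbb Q$, the pair $(M,K)$ is uniform, $B_i=B_i(M,K)$, and given $(M,K)$ the triples $(X_i,Y_i,W_i)$ are independent with laws $P(x,y,w|B_i)$.

The two laws differ only in the marginal of $(X^n,K)$. The soft covering lemma [11, Lemma IV.1] states that a uniformly chosen word from a random i.i.d. codebook of rate above $I(X;B)$, sent through $P_{X|B}$, has an output law that tends to $P_X^n$ in expected total variation. Applying it for each $k$ gives $\mathbb E\|\mathbb P-\mathbb Q\|\to0$, where the expectation is over codebooks.

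Let $\Sigma=\{\mathrm{blank}\}\cup\mathcal Z\cup(\mathcal Z\times\mathcal W)$. By the *type* of a pair of strings we mean its array of joint counts.

**Lemma 2.** There is a sequence of codebooks with the following properties.

1. $\|\mathbb P-\mathbb Q\|\to0$.
2. Under $\mathbb Q$, the empirical distribution of $B^n$ tends to $P_B$ in probability.
3. Fix any message, any node $v$, any key components for the proper ancestors of $v$, any set of positions $\mathcal I$, any $\sigma\in\Sigma^{\mathcal I}$ and any type. The fraction of $k_v\in\mathcal K_v$ for which $(\sigma,A_v|_{\mathcal I})$ has this type is at most $\max\{6\beta,\ n^2/|\mathcal K_v|\}$. Here $\beta$ is the probability of that type when $A_v$ is drawn at random.

*Proof.* The first two properties hold on average over codebooks. A binomial variable exceeds $x$ with probability at most $2^{-x}$ if $x$ is at least six times its mean [16, Theorem 4.4]. So each of the $2^{O(n)}$ conditions in the third property fails with probability at most $2^{-n^2}$. A union bound and Markov's inequality finish the proof. ∎

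Fix such codebooks. By property 1 it suffices to bound the payoff under $\mathbb Q$. If $Y=X$ in the design, then $Y^n=X^n$ under $\mathbb Q$, so the code is lossless.

### C. Adaptive probes cannot find biased positions

Fix a deterministic attack whose blind moves come last. Fix a small $\zeta>0$. Constants in $O(\cdot)$ depend only on the design, the payoffs and the price. All estimates are uniform over attacks.

Let $\mathcal I_u=\{i:B_i\succeq u\}$. The *deadline* of $u$ is the move at which the number of probes in $\mathcal I_u$ first reaches $t_u|\mathcal I_u|$, if this ever happens.

A move has *kind* $\kappa=1$ if it is a probe and $\kappa=0$ otherwise. At any time, let $N(\kappa,z,b)$ count the moves so far with kind $\kappa$ and action $z$ at positions with leaf $b$. Let $N(\kappa,z,u)$ be the sum of these counts over $b\succeq u$. Let $N(\kappa,z,b,x,y,w)$ count the same moves by the value of $(X_i,Y_i,W_i)$.

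Let $\mathcal E$ be the event that each leaf $b$ occurs $nP(b)\pm\zeta n$ times and that, at all times and for all arguments,
$$|N(\kappa,z,b,x,y,w)-N(\kappa,z,b)P(x,y,w|b)|\le\zeta n.\tag{4}$$
Given $(M,K)$, the triple at a newly selected position is independent of the past. Azuma's inequality and property 2 therefore give $\mathbb Q(\mathcal E)\to1$.

**Lemma 3.** Let $\zeta$ be small enough in terms of $\eta$. With $\mathbb Q$-probability tending to one, for every node $u$, at all times up to and including its deadline (or to the end if it has none),
$$|N(\kappa,z,b)-N(\kappa,z,u)P(b|u)|\le\zeta n\qquad\text{for all }\kappa,\ z\text{ and }b\succeq u.\tag{5}$$

*Proof.* Fix $u$. Condition on $M$, on all $K_v$ with $v\not\succeq u$, and on $W_i$ for $i\notin\mathcal I_u$. This fixes $\mathcal I_u$ and leaves the components $K_v$, $v\succeq u$, independent and uniform. The attack becomes a fixed decision tree on $\mathcal I_u$.

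After $\ell$ moves in $\mathcal I_u$, its *record* is the string $\sigma_\ell\in\Sigma^{\mathcal I_u}$. This string holds $(z,w)$ at probed positions, $z$ at positions of blind moves, and blanks elsewhere. Let $\widehat{\mathbb Q}$ be the law obtained by running the same tree when the leaves on $\mathcal I_u$ are i.i.d. $P(\cdot|u)$.

*Step 1: comparison of the two laws.* A type $T$ of a record and a leaf string determines, for each node $v\succeq u$, the type $T_v$ of the record and $A_v$ on $\mathcal I_v$. Let $\beta_v(T)$ be the probability of $T_v$ for a random word, as in Lemma 2. Call $T$ *light* if $\beta_v(T)|\mathcal K_v|\ge1$ for all $v\succeq u$.

Fix a string $\sigma$ whose counts agree with $T$. Under $\widehat{\mathbb Q}$, the pair $(\sigma,B|_{\mathcal I_u})$ has type $T$ with probability $\prod_v\beta_v(T)$. Under $\mathbb Q$, reveal the key components from the top down. The ancestors' components determine $\mathcal I_v$, so property 3 applies at each node. For light $T$ and $n\ge3$, the probability is thus at most $\prod_vn^2\beta_v(T)$.

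Suppose $\sigma$ is a possible record after $\ell$ moves. Under either law, the conditional probability of $\sigma_\ell=\sigma$ given the leaves is $\prod_iP(w_i|b_i)$, taken over the probed positions of $\sigma$. This product depends only on $T$. Summing over $\sigma$, we obtain for light $T$
$$\mathbb Q[(\sigma_\ell,B|_{\mathcal I_u})\text{ has type }T]\le n^{2|\mathcal T|}\ \widehat{\mathbb Q}[(\sigma_\ell,B|_{\mathcal I_u})\text{ has type }T].\tag{6}$$

*Step 2: a first violation has a light type.* Suppose $\mathcal E$ holds and (5) first fails at the $\ell$th move in $\mathcal I_u$, no later than the deadline. The left side of (5) is then at most $\zeta n+1$. By (4) and the leaf counts, $T/n$ is within $O(\zeta)$ of the array
$$F^*(\mathrm{blank},b)=\nu P(b|u),\qquad F^*(z,b)=\nu_{0,z}P(b|u),\qquad F^*((z,w),b)=\nu_{1,z}P(b|u)P(w|b).$$
Here $n\nu$ is the number of blanks and $n\nu_{\kappa,z}=N(\kappa,z,u)$. Since the deadline has not passed, $\sum_z\nu_{1,z}\le t_uP(u)+O(\zeta)$.

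For a nonnegative array $F$, put $F_v(s,a)=\sum_{b\succeq(v,a)}F(s,b)$ and $F_v(s)=\sum_aF_v(s,a)$. Define
$$E_v(F)=\sum_{s,a}F_v(s,a)\log\frac{F_v(s,a)}{F_v(s)P(a|v)} .$$
The standard bound on the probability of a type gives $\beta_v(T)\ge2^{-nE_v(T/n)-O(\log n)}$. Since $t_v\ge t_u$,
$$E_v(F^*)=\Big(\sum_z\nu_{1,z}\Big)P(v|u)\,\iota_v\le t_vP(v)\,\iota_v+O(\zeta)=\rho_v-\eta+O(\zeta).$$
The function $E_v$ is uniformly continuous on arrays of total mass at most one. So $T$ is light when $\zeta$ is small and $n$ is large.

*Step 3: conclusion.* Under $\widehat{\mathbb Q}$, the leaf at a newly selected position is independent of the past. By Azuma's inequality, (5) fails at a given move with probability $O(e^{-\zeta^2n/2})$. Whether (5) fails is determined by $T$. Sum (6) over $\ell$ and over the light types that violate (5). The probability that $\mathcal E$ holds and the claim fails for $u$ is then $O(n^{2|\mathcal T|+1}e^{-\zeta^2n/2})$. A union bound over $u$ completes the proof. ∎

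### D. Analysis of the payoff

Assume $\mathcal E$ and the conclusion of Lemma 3. Nodes of depth zero *start* at time zero, and the children of a node start at its deadline.

We claim that when a node $u$ of depth $j$ starts, $\mathcal I_u$ contains $(j/L)nP(u)+O(\zeta n)$ probes. This is clear for $j=0$. Otherwise, let $v$ be the parent. At its deadline, $\mathcal I_v$ contains $(j/L)nP(v)+O(\zeta n)$ probes, and (5) for $v$ gives the claim. In particular, for small $\zeta$ every node starts before its own deadline.

The *phase* of a started node $u$ consists of the moves in $\mathcal I_u$ after its start and up to its deadline, or to the end if it has none. Each move belongs to exactly one phase. Let $\mathcal O$ be the set of started nodes that have a deadline, and $\mathcal F$ the set of the other started nodes. Up to errors $O(\zeta n)$:

- The phase of $u\in\mathcal O$ consists of $nP(u)/L$ probes.
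- The phase of $u\in\mathcal F$, of depth $j$, consists of $\lambda_unP(u)/L$ probes and $(1-(j+\lambda_u)/L)\,nP(u)$ blind moves, for some $\lambda_u\in[0,1]$.

Apply (4) and (5) at both ends of the phase of $u$. The moves in it with kind $\kappa$ and action $z$ have total payoff equal to their number times $\mathbb E[\pi_\kappa(X,Y,z)|u]$, up to $O(\zeta n)$. This conditional expectation is at least $d_\kappa(u)$. So the payoff per symbol, including the price, is at least

$$\sum_{u\in\mathcal O}P(u)\frac{c+d_1(u)}L+\sum_{u\in\mathcal F}P(u)\Big[\lambda_u\frac{c+d_1(u)}L+\Big(1-\frac{j+\lambda_u}L\Big)d_0(u)\Big]-O(\zeta).\tag{7}$$

This expression is affine in each $\lambda_u$, so for a lower bound we may take $\lambda_u\in\{0,1\}$. Set $\tau=j+\lambda_u$ on paths through $u\in\mathcal F$, and $\tau=L$ on paths that avoid $\mathcal F$. This is a stopping time. Since $d_0(u)\ge\mathbb E[d_0(U^{j+1})|U^j=u]$ for $j<L-1$, the expression (7) is at least $V(c)-O(\zeta)$.

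The payoff is bounded, and the exceptional event has vanishing probability. Hence $\liminf V_n(c)\ge V(c)-O(\zeta)$. The codes do not depend on $\zeta$ or $c$. Letting $\zeta\downarrow0$, and then taking $\eta$ small, proves achievability. ∎

## VI. Converse Proof

The converse rests on the following statement, which holds at every blocklength. It says that every cipher is dominated by one design at all prices.

**Lemma 4.** Let $X^n$ be i.i.d. $P_X$ and jointly distributed with $(Y^n,M)$ in any way. For every $\varepsilon>0$ there is a design with
$$r\le\tfrac1nI(X^n;M,Y^n),\qquad r_0\le\tfrac1nH(Y^n|M)+\varepsilon,\qquad V(c)\ge V_n(c)\quad\text{for all }c\ge0.$$
Its depth and auxiliary alphabets depend only on $\varepsilon$ and $P_{W|Y}$. If $Y^n=X^n$, the design has $Y=X$.

To deduce the converse, consider an $(n,R,R_0)$ code. We have
$$I(X^n;M,Y^n)\le I(X^n;M,K)=I(X^n;M|K)\le nR,\qquad H(Y^n|M)\le H(K)\le nR_0.$$
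In the lossless case, use instead Fano's inequality $H(X^n|M)\le nR_0+o(n)$ and the source coding converse $R\ge H(X)$.

The designs that Lemma 4 gives for a sequence of codes lie in one compact set. The quantities $r$, $r_0$ and $V(c)$ are continuous on it. Any limit point is therefore a design of the kind required by Theorem 1.

The rest of this section proves Lemma 4.

### A. A convex set of designs

Let $f(p)$ denote $I(Y;W)$ when $Y\sim p$. Choose $L$ with $(\log|\mathcal Y|)/L\le\varepsilon/2$. Partition the distributions on $\mathcal Y$ into finitely many convex cells, such that $f$ varies by at most $\varepsilon/2$ on the closure of each. Each auxiliary variable will take a cell as its value. Let $\underline f(u)$ be the minimum of $f$ on the closure of cell $u$.

Let $\mathcal Q$ be the set of designs $Q$ of depth $L$ that satisfy three conditions.

- **(Q1)** $I(X;Y,U^{L-1})\le\frac1nI(X^n;M,Y^n)$.
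- **(Q2)** For each $j$, the law of $Y$ given $U^j$ lies in the closure of the cell $U_j$.
- **(Q3)** $\frac1L\sum_j\mathbb E\,\underline f(U_j)\le\frac1nH(Y^n|M)+\varepsilon/2$.

If $Y^n=X^n$, require also $Y=X$. The set $\mathcal Q$ is compact. It is convex, because mutual information is convex in the channel, and because (Q2) and (Q3) are preserved under mixtures. By (Q2) and (Q3), every member has $r_0\le\frac1nH(Y^n|M)+\varepsilon$.

Write $V_Q(c)$ for the value (2). It is a minimum of finitely many linear functions of $Q$. It suffices to prove that, for all prices $c_1,\dots,c_m$ and all probability weights $\mu_1,\dots,\mu_m$,
$$\sum_l\mu_lV_n(c_l)\le\max_{Q\in\mathcal Q}\sum_l\mu_lV_Q(c_l).\tag{8}$$
Indeed, the minimax theorem [17] then gives a $Q$ with $V_Q(c_l)\ge V_n(c_l)$ for every $l$. Compactness gives one $Q$ that works for all prices.

### B. Index rules

Let $c(\omega)$ be the nonincreasing step function on $(0,1)$ that takes the value $c_l$ on a set of length $\mu_l$. Put $\psi(\xi)=\int_\xi^1c(\omega)\,d\omega$. This function is convex.

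An *index rule* $s$ assigns to each string of cells $u^j$ an index $\xi_j(u^j)$, with
$$0=\xi_{-1}\le\xi_0\le\dots\le\xi_{L-1}\le1$$
along every string. It also assigns nonnegative weights $\alpha^1_j(z|u^j)$ and $\alpha^0_j(z|u^j)$, with
$$\sum_z\alpha_j^1(z|u^j)=1-\xi_j,\qquad\sum_z\alpha_j^0(z|u^j)=\xi_j-\xi_{j-1}.$$
The rules form a polytope. Define

$$J(Q,s)=\mathbb E_Q\sum_{j=0}^{L-1}\Big[\frac1L\Big(\psi(\xi_j)+\sum_z\alpha_j^1(z|U^j)\,\pi_1(X,Y,z)\Big)+\Big(1-\frac jL\Big)\sum_z\alpha_j^0(z|U^j)\,\pi_0(X,Y,z)\Big].$$

This is linear in $Q$, and convex and continuous in $s$. We claim that
$$\min_sJ(Q,s)\le\sum_l\mu_lV_Q(c_l).\tag{9}$$

Let $\tau_l$ be an optimal stopping time at price $c_l$. Take $\xi_j=\sum_l\mu_l\mathbf 1\{\tau_l\le j\}$. Put the weights $\alpha_j^1$ and $\alpha_j^0$ on actions that attain $d_1(U^j)$ and $d_0(U^j)$. The terms of (9) that involve $\pi_0$ and $\pi_1$ then agree. For the price terms,
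$$\psi(\xi_j)\le\sum_l\mu_lc_l\mathbf 1\{\tau_l>j\},$$
because $\psi(\xi_j)$ is the least integral of $c(\cdot)$ over a set of length $1-\xi_j$. This proves (9).

In the next two subsections we show that
$$\text{for every rule }s\text{ there is }Q\in\mathcal Q\text{ with }\ \sum_l\mu_lV_n(c_l)\le J(Q,s).\tag{10}$$
Together with (9) and the minimax theorem, this proves (8):
$$\sum_l\mu_lV_n(c_l)\le\min_s\max_QJ(Q,s)=\max_Q\min_sJ(Q,s)\le\max_Q\sum_l\mu_lV_Q(c_l).$$

### C. The exploration and the design it induces

Fix $s$. Draw $\theta_1,\dots,\theta_n$ uniformly from $\{0,\dots,L-1\}$, independently of each other and of the system. Each position $i$ carries a counter $j$, initially zero, and a string of cells $u^j$. Initially $u_0$ is the cell that contains the law of $Y_i$ given $M$. Repeat the following step until every position has been probed.

> Select the unprobed position $i$ with the least index $\xi_j(u^j)$, breaking ties by position. If its counter equals $\theta_i$, probe it. Otherwise increase its counter by one, and append the cell that contains the current posterior of $Y_i$.

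The *history* consists of $M$, the selections, which of them were probes, and the disclosed symbols. The current posterior is the conditional law given $M$ and the disclosed symbols. It equals the conditional law given the history, since the selections depend only on these and on the independent variables $\theta$. Indices never decrease, so the successive selected indices are nondecreasing.

Define the *shadow run* for $i$ as the same exploration with $\theta_i$ replaced by $L-1$. It is independent of $\theta_i$. It agrees with the real run until $i$ is probed in the real run.

In the shadow run, position $i$ is selected $L$ times. Let $p_{i,j}$ be the posterior of $Y_i$ when $i$ is selected with counter $j$. Let $p_{i,-1}$ be its posterior given $M$. The cells collected by $i$ are $U_{i,0},\dots,U_{i,L-1}$, where $U_{i,j}$ contains $p_{i,j-1}$. Write $U_i^j=(U_{i,0},\dots,U_{i,j})$.

Let $Q$ be the average over $i$ of the laws of $(X_i,Y_i,U_i^{L-1})$. We check that $Q\in\mathcal Q$.

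*Condition (Q1).* The cells are functions of $(M,W^n,\theta^n)$, and $X^n-(M,Y^n)-(W^n,\theta^n)$ is a Markov chain. Since the source is i.i.d.,
$$\sum_iI(X_i;Y_i,U_i^{L-1})\le\sum_iI(X_i;M,Y^n)\le I(X^n;M,Y^n).$$
Convexity in the channel gives (Q1).

*Condition (Q2).* The string $U_i^j$ is a function of the history on which $p_{i,j-1}$ is conditioned. So the law of $Y_i$ given $U_i^j$ is an average of points in the convex cell $U_{i,j}$. Averaging over $i$ preserves this.

*Condition (Q3).* Apply the chain rule to the real run. Whether a step is a probe is independent of $Y^n$ given the past. A probe of $i$ carries $f(p_{i,\theta_i})$ bits about $Y^n$, because the channel is memoryless. As $\theta_i$ is independent of the shadow run for $i$,
$$H(Y^n|M)\ge I(Y^n;\text{history}\,|\,M)=\sum_i\mathbb E f(p_{i,\theta_i})=\sum_i\frac1L\sum_{j=0}^{L-1}\mathbb Ef(p_{i,j}).$$
Now $\underline f(U_{i,j})\le f(p_{i,j-1})$ and $0\le f\le\log|\mathcal Y|$. Shifting $j$ by one costs at most $(\log|\mathcal Y|)/L\le\varepsilon/2$ per position, which gives (Q3).

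### D. The attacks

For $\omega\in(0,1)$, consider the attack that follows the exploration as long as the selected index is below $\omega$. When it probes a position with string $u^j$, it draws the action with probability proportional to $\alpha_j^1(\cdot|u^j)$. When it stops, it makes a blind move at each remaining position, drawing the action in proportion to $\alpha_j^0(\cdot|u^j)$ for that position's current string. Actions do not affect the exploration.

Evaluate the indices along the shadow string of position $i$. Since selected indices are nondecreasing:

- Position $i$ is probed with counter $j$ exactly when $\theta_i=j$ and $\xi_j<\omega$.
- It is left unprobed with counter $j$ exactly when $\theta_i\ge j$ and $\xi_{j-1}<\omega\le\xi_j$.

The variable $\theta_i$ is independent of $(X_i,Y_i,U_i^{L-1})$. The two conditions on $\theta_i$ have probabilities $1/L$ and $1-j/L$. So at price $c(\omega)$ the attack has expected payoff per symbol

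$$\mathbb E_Q\sum_{j=0}^{L-1}\Big[\frac{\mathbf 1\{\xi_j<\omega\}}L\Big(c(\omega)+\sum_z\frac{\alpha^1_j(z|U^j)}{1-\xi_j}\,\pi_1(X,Y,z)\Big)+\Big(1-\frac jL\Big)\mathbf 1\{\xi_{j-1}<\omega\le\xi_j\}\sum_z\frac{\alpha_j^0(z|U^j)}{\xi_j-\xi_{j-1}}\,\pi_0(X,Y,z)\Big],$$

where a term with a zero indicator is zero. This payoff is at least $V_n(c(\omega))$, and its integral over $\omega$ is $J(Q,s)$. This proves (10), and with it Lemma 4 and Theorem 1. ∎

## VII. Other Forms of Disclosure

### A. A hard limit on the number of probes

A price corresponds to a limit on the expected number of probes, so the adversary may gamble on a long attack. If the limit always holds and the designer knows it, one layer suffices for Hamming distortion.

**Theorem 3.** In the known-plaintext setting, restrict attacks to $|S|\le\gamma n$, where $0<\gamma<1$. For $0\le\delta\le\delta_{\max}$, the distortion $(1-\gamma)\delta$ is achievable if and only if $R\ge H(X)$ and $R_0\ge\gamma\,\varphi(\delta)$.

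*Proof.* *Achievability.* Since $P_X\in\Delta_\delta$, we can write $X=G(X')$. Here $X'$ is distributed according to a fixed vertex of $\Delta_\delta$, and $G$ is an independent random permutation of $\mathcal X$.

Fix $t\in(\gamma,1)$. Draw i.i.d. words $G^n(m)$ and $X'^n(m,k)$, with message rate $H(X)+\eta$ and key rate $t\varphi(\delta)+\eta$. Use the likelihood encoder with $B=(G,X')$, and let the decoder output the symbols $G_i(X'_i)$. Soft covering gives $\mathbb P\approx\mathbb Q$ as before.

Under $\mathbb Q$ the adversary knows $G^n(M)$, so his attack is an attack on $X'^n(M,K)$. These words form a tree codebook with a single node and threshold $t$. Lemmas 2 and 3 apply, since their proofs use only that thresholds do not decrease down the tree. The deadline is never reached. By (5), the blind moves, of which there are at least $(1-\gamma)n$, make at least $(1-\gamma)\delta n-O(\zeta n)$ errors with high probability.

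*Converse.* The bound on $R$ is the source coding converse. Suppose $R_0<\gamma\varphi(\delta)$. Choose $s<\delta$ and a small $\varepsilon>0$ with $\gamma\varphi(s)>R_0+4\varepsilon$. Consider lossless codes of key rate $R_0+\varepsilon$.

Given $M$, the source lies with high probability in a list of at most $2^{n(R_0+\varepsilon)}$ words. Hence $-\log P(X^n|M)\le n(R_0+2\varepsilon)$ with high probability.

Run the attack of Lemma 1 to the end. Then $-\log P(X^n|M)$ is the sum of the conditional self-informations of the successive probes. It differs from the sum of their conditional entropies by a martingale whose increments have bounded variance. So with high probability
$$N_s\,\varphi(s)\le\sum_\ell\varphi(e_\ell)\le n(R_0+3\varepsilon),$$
which gives $N_s\le\lfloor\gamma n\rfloor$.

The adversary follows this attack for $\min\{N_s,\lfloor\gamma n\rfloor\}$ probes and then fixes his guesses. He spends any remaining probes on the first unprobed positions. His distortion is at most $(1-\gamma)s+o(1)$, which is below $(1-\gamma)\delta-\varepsilon$ for small $\varepsilon$. ∎

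### B. Source disclosure and stochastic decoders

**Proposition 1.** Allow stochastic decoders and any memoryless disclosure channel $P_{W|XY}$. Let $U_0,\dots,U_L$ be finite-valued with $X-U^L-Y$, and let $W$ be generated from $(X,Y)$. Then the function $V(\cdot)$ in (2) is achievable at rates
$$R=I(X;U^L),\qquad R_0=\frac1L\sum_{j=0}^{L-1}I(W;U^L|U^j).$$

*Proof.* In Section V, take $B=U^L$ and let the decoder draw each $Y_i$ from $P_{Y|B}(\cdot|B_i)$. Under $\mathbb Q$, the triples $(X_i,Y_i,W_i)$ are still independent given $(M,K)$, with laws $P(x,y,w|B_i)$. The proof used nothing else about them. ∎

For $L=1$, $c=0$ and $\pi_0=\pi_1$, this is the direct part of [3, Theorem 1] under the expected payoff criterion. It now holds even against an adversary who chooses the order of the symbols.

We have no matching converse at positive prices in this generality. The rate bound (Q1) and the key bound (Q3) both rely on the probes observing something that the message and key determine.

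## VIII. Conclusion

Giving the adversary control of the disclosure still leads to an exact rate-distortion theory. The auxiliary variable of the causal disclosure model becomes a filtration, the key rate becomes an area, and the adversary's estimate becomes a stopping problem. Every cipher is dominated, at all prices at once, by a tree of separately keyed layers. Such a cipher responds to the attack without observing it: each layer gives way only when enough of its own positions have been probed.

Three questions remain open here. They are the converse for Proposition 1, hard probe limits for general payoffs, and attacks that can choose among several disclosure channels.
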